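\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\numberwithin{equation}{section}

\newtheorem*{remark}{Remark}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Dynamic scaling for aggregation]{Dynamic scaling for cluster--cluster aggregation on the line with weakly mass dependent diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 60K35; Secondary 60F05, 82C22}
\keywords{Cluster--cluster aggregation, Coalescing Brownian motions, Dynamic scaling}

\begin{abstract}
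Clusters on $\Z$ perform random walks, a cluster of $k$ particles jumping at rate $k^{-\alpha}$, and stick on contact. We prove the dynamic scaling hypothesis for every $\alpha$ in a neighbourhood of $0$. On the scale $t^{1/(2+\alpha)}$ the configuration, the size of a tagged cluster and the density of clusters have limits, which depend on the law of the initial spacings only through its mean. This was known only in the exactly solvable case $\alpha=0$. The main step is a H\"older estimate, uniform in the number of particles, for coalescing Brownian motions with mass dependent variances. It rests on the local finiteness of aged paths.
\end{abstract}

\maketitle

\section{Introduction}

Diffusion limited cluster--cluster aggregation was introduced by Meakin \cite{Me} and by Kolb, Botet and Jullien \cite{KBJ}. Clusters perform independent random walks and stick together when they touch, and a cluster of $k$ particles jumps at rate $k^{-\alpha}$. The dynamic scaling hypothesis \cite{VF} asserts that the system forgets the details of its initial state and becomes self-similar. On $\Z$ the natural cluster size at time $t$ is $t^{1/(2+\alpha)}$, and the problem is to show that there is a limit on this scale.

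For $\alpha=0$ the masses play no part in the motion. One is then dealing with coalescing random walks, for which the answer goes back to Arratia \cite{Ar} and to Bramson and Griffeath \cite{BG}, and for which there are exact formulas (see \cite{Sn} for recent ones). For $\alpha\ne0$ the closest work is that of Berger, Procaccia and Sharon \cite{BPS}, who use a slightly different sticking rule. They show that $t^{1/(2+\alpha)}$ is the right order of magnitude for all $\alpha>-2$, and they obtain a limit law for $\alpha=0$. To our knowledge convergence has not been proved for any other $\alpha$. The same difficulty arises in the continuum. Konarovskyi \cite{Ko} constructed a flow with $\alpha=1$ as a subsequential limit of finite systems (see also \cite{KvR}), and its uniqueness in law is open. In the mean field setting of Smoluchowski's equation, the step from the solvable kernels \cite{MP} to perturbations of the constant kernel was taken by Ca\~nizo and Throm \cite{CT}.

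We prove the hypothesis on $\Z$ for $|\alpha|\le\eps_0$, where $\eps_0>0$ is an absolute constant. In particular, if $M_t$ is the size of the cluster of a tagged particle and there are on average $\rho$ vacant sites per particle, then
\[
(t/\rho^2)^{-1/(2+\alpha)}M_t\ \Longrightarrow\ M,
\]
where $0<M<\infty$ and the law of $M$ depends only on $\alpha$. We do not obtain the whole range $\alpha>-2$. Our $\eps_0$ is small, and the case $\alpha=1$ remains open.

Our starting point is the use of aged paths by Mountford and Ravishankar \cite{MR}, which continues their work with Valle \cite{MRV}. They give up any uniform control of young paths. By the argument of \cite{BG}, the paths of age at least $\delta$ are locally finite, so a convergence problem is reduced to one about finitely many paths. In their setting a young path has no effect on the old path that absorbs it. Here it changes the variance of that path. What happens before age $\delta$ could therefore be passed up from scale to scale, and we need a continuity estimate that does not depend on the number of particles.

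We obtain this estimate by a second use of age. We compare two systems that differ slightly, and we restart the clock when the difference begins to disturb a given cluster. However fine the configuration is at that moment, the cluster absorbs only a bounded (weighted) number of others between ages $s$ and $2s$. The error in its position at age $s$ is of order $\sqrt s$, so the contributions of all dyadic ages can be summed. The reduction to elementary differences is the path coupling of Bubley and Dyer \cite{BD}, and the gain from a concave cost is as in the method of Ishii and Lions \cite{IL}.

Section 2 contains the continuity estimate, Theorem \ref{holder}, and the resulting construction of the Brownian system from an arbitrary bounded mass profile, Corollary \ref{flow}. In Section 3 we apply the estimate to the lattice model and prove that the rescaled configuration converges, Theorem \ref{main}. In the last section we deduce the limit law of the cluster size (Proposition \ref{size}) and the asymptotics of the density of clusters (Proposition \ref{density}).

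\section{The construction}

In this section we study finitely many Brownian particles. A particle of mass $m$ has variance $D(m)>0$ per unit time, and we assume that for some $0\le\eps\le1/12$,
\begin{equation}\label{D}
(m/m')^{\eps}\le D(m)/D(m')\le (m'/m)^{\eps}\qquad\text{for }0<m\le m'.
\end{equation}
The main example is $D(m)=m^{-\alpha}$, with $\eps=|\alpha|$. Here $C$ and $c$ denote absolute constants. Throughout the paper
\[
a=2/3,\qquad b=3/4 .
\]

\begin{definition}
Fix $K>0$. Let $\X$ be the set of nondecreasing right continuous functions $y:[0,K)\to\R$ with finitely many values. We call $y(u)$ the position of the label $u$. The maximal intervals on which $y$ is constant are its clusters, and their lengths are their masses. The jump points of $y$ are its cuts, and the sizes of the jumps are its gaps. The width of $I=[u,u')$ is $Z(I)=y(u'-)-y(u)$.

In the Brownian system $(y_t)_{t\ge0}$ the clusters $G$ move as independent Brownian motions with variances $D(|G|)$, and merge when they meet. We write $P_t$ for its semigroup.
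\end{definition}

\begin{definition}
Two elements $y,y'$ of $\X$ differ by a move of size $(w,z)$ if they agree outside an interval $J$ of length $w$, are both constant on $J$, and $|y-y'|=z$ on $J$. The cost of the move is $w^az^b$. For $F:\X\to\R$ we put
\[
[F]=\sup\frac{|F(y)-F(y')|}{w^az^b},
\]
the supremum being over all moves with $w,z>0$.
\end{definition}

Since $a+b>1$, this seminorm controls rearrangements of arbitrarily many particles. The summation used to see this is the one behind Young's integral.

\begin{lemma}\label{moves}
\begin{enumerate}[label=(\roman*)]
\item If $y,y'\in\X$ are constant on each interval of a finite partition $\{J_i\}$, then $y$ can be turned into $y'$ by one move on each $J_i$.
\item If $[F]<\infty$, then $F$ is uniformly continuous for the $L^1$ norm on $\{y\in\X:|y|\le H\}$, with a modulus that depends only on $K$, $H$ and $[F]$.
\end{enumerate}
\end{lemma}

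\begin{proof}
For (i), first raise the intervals on which $y<y'$, going from right to left. Then lower the others, going from left to right. All the intermediate functions are nondecreasing.

For (ii), let $y^{(j)}$ be obtained by averaging $y$ over each of $2^j$ equal intervals. The $2^{j+1}$ values of $|y^{(j+1)}-y^{(j)}|$ add up to at most $4H$. By (i) and H\"older's inequality,
\[
|F(y^{(j+1)})-F(y^{(j)})|\le [F]\,K^a(4H)^b\,2^{-(j+1)(a+b-1)} .
\]
Also $F(y^{(j)})\to F(y)$ by (i), because $y$ has finitely many cuts. So this convergence is uniform on $\{|y|\le H\}$. For fixed $j$, part (i) gives a modulus of continuity for $y\mapsto F(y^{(j)})$.
\end{proof}

The mean position of the labels in an interval $B$ of length $v$ is a martingale. If $v\le m$ and the clusters meeting $B$ have mass at most $m$, then by \eqref{D} its bracket grows at rate
\begin{equation}\label{mean}
v^{-2}\sum_G|G\cap B|^2D(|G|)\le (m/v)^\eps D(m).
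\end{equation}

We will also use the following fact. Let $Z\ge0$ be a martingale that is either continuous or makes nearest neighbour jumps on a lattice containing $0$, and let $\langle Z\rangle$ be its predictable bracket. Then
\begin{equation}\label{ruin}
\P(\langle Z\rangle_\infty\ge s)\le 3Z_0/\sqrt s .
\end{equation}
Indeed, we may suppose that $0<Z_0<\sqrt s$. There is then a level $l\in[\sqrt s,2\sqrt s]$ that $Z$ cannot jump over. It is reached with probability at most $Z_0/l$, and the bracket stopped there has mean at most $lZ_0$.

The next lemma is our version of the local finiteness of aged paths.

\begin{lemma}\label{age}
Let $I$ be an interval of length $v\le m$ and let $\tau$ be a stopping time. Suppose that before $\tau$ the clusters meeting $I$ have mass at most $m$ and move as in the Brownian system. Then
\[
\P\big(\tau>t,\ Z_t(I)>0\big)\le C\Big(\frac mv\Big)^{\eps/2}\frac{Z_0(I)}{\sqrt{D(m)t}} .
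\]
The same holds if the Brownian motions are replaced by continuous time simple random walks on a common lattice, with the same variances.
\end{lemma}

\begin{proof}
Put $I_0=I$, and let $I_{i+1}$ be the half of $I_i$ with the smaller initial width. Then $Z_0(I_i)\le2^{-i}Z_0(I)$. Let $T_i$ be the time at which $Z(I_i)$ vanishes. These times decrease with $i$ and equal $0$ for large $i$. If $T_0\wedge\tau>t$, then for some $i$ the period $[T_{i+1},T_i\wedge\tau)$ has length at least $2^{-i-1}t$.

During this period the two ends of $I_i$ lie in different clusters, and one of these clusters has mass between $2^{-i-1}v$ and $m$. So $\langle Z(I_i)\rangle$ grows at rate at least $(2^{-i-1}v/m)^\eps D(m)$. By \eqref{ruin}, the probability in question is at most
\[
\sum_{i\ge0}\frac{3\cdot2^{-i}Z_0(I)}{\big(2^{-(i+1)(1+\eps)}(v/m)^\eps D(m)t\big)^{1/2}},
\]
and the series converges.
\end{proof}

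To count clusters we apply the lemma to the intervals $[iv/2,iv/2+v)$, $i\in\Z$, which we call \emph{$v$-blocks}. Every label $u$ is interior to a $v$-block contained in $(u-v,u+v)$. The widths of the $v$-blocks contained in an interval $I$ add up to at most $2Z(I)$.

Our objective in this section is the following estimate.

\begin{theorem}\label{holder}
There are absolute constants $\eps_0\in(0,1/12]$ and $C$ with the following property. If \eqref{D} holds with $\eps\le\eps_0$, then
\[
[P_tF]\le C[F]
\]
for all $K>0$, all $t\ge0$ and all bounded $F$ with $[F]<\infty$.
\end{theorem}

We first work on a grid. For $K/h$ an integer, let $\X_h$ be the set of configurations whose cuts lie in $h\Z$, and let $[\,\cdot\,]_h$ be the seminorm defined by the moves within $\X_h$.

\begin{lemma}\label{finite}
For $F$ as in the theorem, $\sup_t[P_tF]_h<\infty$.
\end{lemma}

\begin{proof}
In this proof constants may depend on $h$, $K$ and $D$. By Lemma \ref{moves}(i) it is enough to couple the systems started from $y,y'\in\X_h$ so that $\E\sup_t\|y_t-y'_t\|_\infty^b\le C\delta^b$, where $\delta=\|y-y'\|_\infty$. We use induction on the total number of clusters in $y$ and $y'$, so we need only reach the time $\sigma$ of the first merger in either system.

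If $y$ and $y'$ have the same cuts, we use the same Brownian motions, and $y_t-y_t'$ is constant until $\sigma$. Otherwise one of them has a gap of at most $2\delta$, and we run them independently. Then $\P(\sigma>s)\le C\delta/\sqrt s$ by \eqref{ruin}, so $\E\sigma^{b/2}\le C\delta^b$. The Burkholder--Davis--Gundy inequality completes the step.
\end{proof}

Now consider a move of size $(w,z_0)$ in $\X_h$, with $y<y'$ on $J$. By \emph{groups} we mean $J$ itself and the maximal intervals of constancy of $y$ on each side of $J$. Let $L$ and $R$ be the groups immediately to the left and right of $J$. The remaining groups are \emph{outer}. We call the move \emph{balanced} if $|L|\ge w$ and $|R|\ge w$. If $L$ or $R$ is absent, everything said about it is to be ignored.

\begin{lemma}\label{whitney}
Every move of size $(w,z)$ in $\X_h$ is a succession of balanced moves in $\X_h$ with total cost at most $C_1w^az^b$, where $C_1$ is an absolute constant.
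\end{lemma}

\begin{proof}
Starting from each end of $J$, cut off pieces of lengths $h,h,2h,4h,\dots$, truncating at a grid point nearest to the middle. Each piece either has length $h$ or is no longer than its distance from either end of $J$. Raising the pieces one at a time, from right to left, therefore gives balanced moves. Their costs are bounded by a geometric series.
\end{proof}

Given a balanced move, we construct two processes $X$ and $X'$ started from $y$ and $y'$. Until the construction is stopped, their clusters will be exactly the groups, except that $J$ may be \emph{attached} to $L$ in $X$ and to $R$ in $X'$. Outer groups will have the same position in both copies.

Each group other than $J$ has a standard Brownian motion, which drives its cluster in both copies. The group $J$ has one Brownian motion for each copy, used when $J$ is a cluster by itself. All these motions are independent, and each cluster moves with the variance prescribed by its own mass. Outer groups that meet become one group. We write
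\[
z=X'(J)-X(J),\qquad \zeta_L=X'(L)-X(L),\qquad\zeta_R=X'(R)-X(R).
\]
Note that $\zeta_L$ diffuses only while $J$ is attached to $L$, since only then do the two clusters containing $L$ have different masses.

Say that $L$ has \emph{level} $m\in\{w,2w,4w,\dots\}$ if $m\le|L|<2m$. When $L$ meets the neighbouring outer group $G$ in one copy, we make a \emph{correction} in the other copy.
\begin{enumerate}
\item If $|L|+|G|<2m$, we raise $G$ to the position of $L$. This is a move of cost $|G|^a|\zeta_L|^b$. It changes neither $\zeta_L$ nor the level.
\item Otherwise we lower $L$ to the position of $G$, leaving $J$ where it is. This is a move of cost $|L|^a|\zeta_L|^b$. It resets $\zeta_L$ to $0$, and the level increases.
\end{enumerate}
In both cases $L\cup G$ becomes the new $L$. The right side is treated symmetrically. Corrections never move $J$, so $z$ is a continuous martingale.

Fix $A>1$ and $t_0>0$. We stop at the first time $\tau$ at which $z\in\{0,Az_0\}$, or $J$ meets $R$ in $X$, or $J$ meets $L$ in $X'$, and at time $t_0$ at the latest. Let $\Sigma_L$ be the total cost of the corrections on the left, plus the value of $|L|^a|\zeta_L|^b$ at time $\tau$. Define $\Sigma_R$ in the same way.

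\begin{proposition}\label{cost}
We have $\E(\Sigma_L+\Sigma_R)\le C(\eps A)^b\,w^az_0^b$.
\end{proposition}

\begin{proof}
We treat $\Sigma_L$, one level $m$ at a time. When $L$ reaches level $m$ we have $\zeta_L=0$, and nothing is paid until $J$ is attached to $L$. We condition on the history up to the first moment at which $L$ has level $m$ and $J$ is attached to it. Time counted from this moment is called \emph{age}.

Let $T$ be the age at which the level changes or the construction stops. Before age $T$ the group $J$ stays attached, and $X(L)$ and $X'(L)$ are continuous martingales whose brackets grow at rate at most $2D(m)$. By \eqref{D},
\[
\frac{d\langle\zeta_L\rangle}{dt}=\Big(\sqrt{D(|L|)}-\sqrt{D(|L|+w)}\Big)^2\le\Big(\frac{\eps w}{m}\Big)^2D(m),
\qquad \frac{d\langle z\rangle}{dt}\ge\frac{D(m)}2 .
\]
Put $\zeta^*_t=\sup_{s<2t\wedge T}|\zeta_L(s)|$ and $t_*=(Az_0)^2/D(m)$. Since $z$ stays in $[0,Az_0]$, the Burkholder--Davis--Gundy inequalities give
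\begin{equation}\label{bdg}
\big\|(\zeta^*_t)^b\big\|_4\le C\Big(\frac{\eps w}m\sqrt{D(m)t}\Big)^b,\qquad \P(T>t)^{1/4}\le C\min(1,t_*/t).
\end{equation}

Fix $t>0$. For $j\ge1$ let $N_j$ be the number of groups of mass greater than $v=2^{-j}m$ that are absorbed by $L$, through corrections of type (1), at ages in $(t,2t\wedge T]$. Such corrections add less than $m$ to $|L|$ in total, so $N_j\le2^j$. We claim that, whatever the configuration at age $0$,
\begin{equation}\label{count}
\E N_j\le C\,2^{j/8}.
\end{equation}

Let $r=2^{j/12}\sqrt{D(m)t}$. Let $I=[u_*,u^*)$ consist of the outer labels on the left whose positions at age $0$ are within $r$ of that of $L$, where $u^*$ is the left end of $L$ at age $0$. At most one of the counted groups has $u_*$ in its interior.

Consider the counted groups contained in $I$, other than the first one absorbed. Let $u$ be the right end of one of them. At age $t$ the point $u$ is a cut. Moreover, all labels in $(u-v,u+v)$ then lie in outer groups of mass less than $m$, because they are absorbed later through corrections of type (1). So $u$ is interior to a $v$-block $B\subset I$ with $Z_t(B)>0$ and $\tau_B>t$. Here $\tau_B$ is the minimum of $T$ and the first age at which a group meeting $B$ is absorbed or has mass at least $m$. Different groups give different blocks. By Lemma \ref{age}, the expected number of such blocks is at most
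\[
C\,2^{j\eps/2}\,r/\sqrt{D(m)t}\le C\,2^{j/8}.
\]

Next suppose that some counted group lies to the left of $u_*$. Then the whole interval $B=[u_*-v,u_*)$ has been absorbed by age $2t$, through corrections of type (1). Freeze each label of $B$ at the position it has when it is absorbed, which is $\min(X(L),X'(L))$. Stop everything at age $T$, or earlier if an outer group meeting $B$ has mass at least $m$. The mean position of the labels of $B$ is then a continuous martingale. As in \eqref{mean}, its bracket grows at rate at most $2^{j\eps}D(m)$. It starts more than $r$ below $L$. Hence either this martingale, or $X(L)$, or $X'(L)$ must move by $r/2$ before age $2t\wedge T$. This has probability at most $C\exp(-c2^{j/12})$. Since $N_j\le2^j$, the claim \eqref{count} follows.

We now sum the costs. From \eqref{count} and $N_j\le2^j$ we get $\|N_j\|_2\le C2^{9j/16}$. The part of $\Sigma_L$ incurred at level $m$ at ages in $(t,2t]$ is at most
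\[
\mathbf 1_{\{T>t\}}\,(\zeta^*_t)^b\,(2m)^a\Big(1+\sum_{j\ge1}2^{-ja}N_j\Big).
\]
The term $1$ accounts for a correction of type (2) or for the cost at time $\tau$. As $a>9/16$, the last factor is bounded in $L^2$. We apply H\"older's inequality and \eqref{bdg}, and sum over $t\in\{2^k:k\in\Z\}$. The expected cost at level $m$ is at most
\[
C\sum_t m^a\Big(\frac{\eps w}m\sqrt{D(m)t}\Big)^b\min(1,t_*/t)\le C(\eps Az_0)^b\,w^b\,m^{a-b}.
\]
Since $a<b$, the sum over $m\in\{w,2w,4w,\dots\}$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{holder}]
Fix $h$ and let $\Lambda=\sup_t[P_tF]_h$, which is finite by Lemma \ref{finite}. Take a balanced move and run the construction above. Between corrections each copy is a Brownian system in the joint filtration. So $P_{t_0-t}F(X_t)$ and $P_{t_0-t}F(X'_t)$ are bounded martingales between corrections, and a correction changes one of them by at most $\Lambda$ times its cost. At time $\tau$ the copies differ by one move on each of $L$, $J$ and $R$. Therefore
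\begin{align*}
|P_{t_0}F(y)-P_{t_0}F(y')|\le{}&\Lambda\,\E(\Sigma_L+\Sigma_R)\\
&+\Lambda w^a\,\E[z_\tau^b;\tau<t_0]+[F]\,w^a\,\E z_\tau^b .
\end{align*}
We have $\E z_\tau^b\le z_0^b$ and $\P(z_\tau=Az_0)\le1/A$. If $J$ meets $R$ in $X$, then $z_\tau\le|\zeta_R|$, and so $w^az_\tau^b\le\Sigma_R$. The same holds on the left. By Proposition \ref{cost},
\[
|P_{t_0}F(y)-P_{t_0}F(y')|\le\big([F]+\Lambda A^{b-1}+C\Lambda(\eps A)^b\big)\,w^az_0^b .
\]
Lemma \ref{whitney} now gives
\begin{equation}\label{close}
\Lambda\le C_1[F]+C_1\big(A^{b-1}+C(\eps A)^b\big)\Lambda .
\end{equation}
We choose $A$ large, and then $\eps_0$ small, so that the coefficient of $\Lambda$ on the right is at most $1/2$. Then $\Lambda\le2C_1[F]$ for every $h$.

Finally, the law of a system with a given number of clusters depends continuously on their positive masses, as one sees by passing from one merger to the next. The function $F$ is continuous by Lemma \ref{moves}(ii). So a general move can be approximated by moves on grids.
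\end{proof}

\begin{remark}
Inequality \eqref{close} is the only place in the paper where we need more than $\eps\le1/12$.
\end{remark}

\begin{corollary}\label{flow}
Let $\eps\le\eps_0$, and let $y^k\in\X$ be uniformly bounded and converge in $L^1$ to a function $y$. Then the finite dimensional distributions of the Brownian systems started from $y^k$, viewed as $L^1$-valued processes, converge. The limit depends on the sequence only through $y$.
\end{corollary}

\begin{proof}
The total width is a nonnegative martingale, and by \eqref{mean} the mean position of all labels has variance at most $D(K)t$. Since a uniformly bounded set of monotone functions is relatively compact in $L^1$, the marginals are tight.

If $F$ is bounded and Lipschitz on $L^1$, then $[F]<\infty$, because $\min(wz,1)\le K^{b-a}w^az^b$. Bounded functions of finite seminorm form an algebra, which $P_t$ preserves by Theorem \ref{holder}. So for such functions $F_i$, the expectation of $\prod_iF_i(y_{t_i})$ has finite seminorm as a function of the initial state. Now apply Lemma \ref{moves}(ii).
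\end{proof}

\begin{remark}
For $y(u)=u$ and $D(m)=m^{-\alpha}$ with $|\alpha|\le\eps_0$, this gives a canonical analogue of the flow of \cite{Ko}. No subsequence is needed.
\end{remark}

\section{Aggregating random walks}

We now turn to the lattice model. Particles are indexed by $i\in\Z$ and occupy sites $\cdots<x_{-1}<x_0<x_1<\cdots$ of $\Z$. Initially $x_0=0$, and the spacings $x_i-x_{i-1}-1$ are i.i.d.\ with mean $\rho\in(0,\infty)$. A Bernoulli configuration of density $p$, seen from a particle, is the case of geometric spacings with $\rho=(1-p)/p$. A cluster is a maximal run of occupied sites. A cluster of $k$ particles moves one step in each direction at rate $k^{-\alpha}/2$.

For $\alpha<0$ the rates are unbounded. We then define the model as any limit point in law, as $k_*\to\infty$, of the models with rates $(k\wedge k_*)^{-\alpha}$. All our estimates hold uniformly for large $k_*$ and pass to the limit, so we argue as if the rates were bounded.

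For large $t$ put
\[
n=\big\lfloor(t/\rho^2)^{1/(2+\alpha)}\big\rfloor,\qquad \lambda=(t\,n^{-\alpha})^{1/2},
\]
so that $\lambda\sim\rho n$. The renormalized system is
\[
y_s(u)=\frac{x_{\lfloor nu\rfloor}(st)-\lfloor nu\rfloor}{\lambda},\qquad u\in\R,\ s\ge0 .
\]
Its intervals of constancy correspond to the clusters. One of mass $m$ performs a simple random walk on $\lambda^{-1}\Z$ with variance $D(m)=m^{-\alpha}$ per unit time. The gaps are martingales, and their joint law is invariant under shifts of the labels by $1/n$. By the law of large numbers, $y_0(u)\to u$ locally uniformly as $t\to\infty$.

\begin{theorem}\label{main}
Let $|\alpha|\le\eps_0$. As $t\to\infty$, the finite dimensional distributions of $(y_1(r)-y_1(0))_{r\ge0}$ converge to those of a process $(Y(r))_{r\ge0}$ whose law depends only on $\alpha$.
\end{theorem}

From now on $\eps=|\alpha|\le\eps_0$. Constants may depend on $\alpha$, on the law of the spacings and on the test function introduced below. They do not depend on $t$, $K$ or $\delta$ unless this is indicated. Let $m_s$ be the mass of the cluster containing the label $0$ at time $s$.

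\begin{lemma}\label{apriori}
\begin{enumerate}[label=(\roman*)]
\item For $t$ large and all $r\ge1$, $\P(m_2>r)\le Cr^{-2}$.
\item For each $K$, $\sup_{0\le u<K}|y_\delta(u)-u|\to0$ in probability, as first $t\to\infty$ and then $\delta\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Q=\E D(m_2)$ if $\alpha<0$, and $Q=0$ otherwise. Let $B$ be an interval of length $v$. By shift invariance, the bracket of the mean position of $B$ grows at an expected rate of at most
\begin{equation}\label{rate}
v^{-1}\E\big[(m_s\wedge v)D(m_s)\big]\le 1+v^{-\eps}+Q,\qquad s\le2 .
\end{equation}

The mean positions of $[0,r)$ and $[2r,3r)$ are initially at distance at least $r/2$, outside an event of probability $Ce^{-cr}$. They coincide once $[0,3r)$ lies in one cluster. If $m_2>6r$, then $[0,3r)$ or $[-3r,0)$ lies in one cluster at time $2$. Chebyshev's inequality therefore gives $\P(m_2>6r)\le C(1+Q)r^{-2}$. Integrating this bound, we find $Q\le C(1+Q)^{\eps/2}$. As $Q$ is finite for bounded rates, $Q\le C$, and (i) follows.

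By \eqref{rate}, the mean position of any fixed interval changes by $O(\sqrt\delta)$ in $L^2$ up to time $\delta$. Applying this to a fine partition of $[-1,K+1)$, and using that $y_\delta$ is monotone, we obtain (ii).
\end{proof}

Fix $0<r_1<\dots<r_k=\ell$ and a bounded Lipschitz function $f$ on $\R^k$. For an integer $K>\ell$ define $F$ on $\X$ by
\[
F(y)=\int_0^{K-\ell}f\big(y(u+r_1)-y(u),\dots,y(u+r_k)-y(u)\big)\,du .
\]
A move on $J$ changes the integrand only if some, but not all, of the points $u,u+r_1,\dots,u+r_k$ lie in $J$. So it changes $F$ by at most $C(w\wedge1)(z\wedge1)$. By Theorem \ref{holder},
\begin{equation}\label{Fbound}
|F|\le CK,\qquad [P_sF]\le C\quad\text{for all }s\ge0 .
\end{equation}
We evaluate $F$ and $P_sF$ on the restriction of the renormalized system to $[0,K)$.

The next result compares the part of the infinite lattice system that is older than $\delta$ with a finite Brownian system. What matters is that the error is $o(K)$, uniformly in $\delta$.

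\begin{proposition}\label{compare}
For every $\delta\in\{1/2,1/4,\dots\}$,
\[
\limsup_{t\to\infty}\big|\E F(y_1)-\E P_{1-\delta}F(y_\delta)\big|\le CK^{23/24}.
\]
\end{proposition}

\begin{proof}
Let $G_1,\dots,G_N$ be the clusters of the restriction of $y_s$ to $[0,K)$. They move with variances $D(|G_i|)$, except that $G_1$ and $G_N$ may be parts of heavier clusters of the infinite system. Let $\tau$ be the first time that one of those two clusters has mass greater than $K$. By Lemma \ref{apriori}, $\P(\tau\le1)\le CK^{-2}$. So stopping at $\tau$ costs at most $C$.

By Lemma \ref{age} applied to the $v$-blocks, the expected number of $G_i$ with mass greater than $v\le1$ at time $s\le1$, on the event $\{\tau>s\}$, is at most $CK^{1+\eps}v^{-\eps/2}s^{-1/2}$. Summing over dyadic $v$ gives, at time $s$,
\begin{equation}\label{sum}
\E\Big[\sum_i|G_i|^a;\ \tau>s\Big]\le CK^{1+\eps}s^{-1/2}.
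\end{equation}
Taking $v=1/(2n)$, we also see that the event that $\tau>\delta$ and $N>n^{1/20}$ at time $\delta$ has probability tending to $0$. We discard this event.

We now smooth $P_{1-s}F$, as one does in error estimates for finite difference schemes. Let $\theta,\theta',\theta_1,\theta_2,\dots$ be i.i.d.\ with a smooth density that has compact support in $(0,1)$. Put $\eta'=n^{-1/4}$. On each period $[\sigma,2\sigma)$, where $\sigma=\delta,2\delta,\dots,1/2$, put $\eta=K^{-1/6}\sigma^{3/4}$. For a given partition $G_1,\dots,G_N$, identify a configuration with its vector of positions $x$, and define
\[
U(s,x)=\E\,P_{1-s}F(x+\xi),\qquad \xi_i=\eta'(i+\theta_i)-\eta\theta\,\mathbf 1_{\{i=1\}}+\eta\theta'\,\mathbf 1_{\{i=N\}} .
\]
If $N=1$, then $U$ is constant, since $F$ depends only on increments.

For $x_1\le\dots\le x_N$ the coordinates of $x+\xi$ are strictly increasing, and at such points $P_{1-s}F$ solves the backward heat equation. Hence
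\[
\partial_sU+\tfrac12\sum_iD(|G_i|)\,\partial_i^2U=0\qquad\text{on }\{x_1\le\dots\le x_N\}.
\]
Putting derivatives on the densities of $\theta_i$, $\theta$ and $\theta'$, and using \eqref{Fbound}, we get
\[
|\partial_i^4U|\le CK(\eta')^{-4}\quad\text{for all }i,\qquad
|\partial_i^2U|\le C|G_i|^a\eta^{b-2}\quad\text{for }i\in\{1,N\}.
\]
For the second bound we subtract the value at $\theta=0$ or $\theta'=0$. This is allowed because the second derivative of the density has integral $0$.

We apply Dynkin's formula to $U(s,y_s)$ from time $\delta$ to time $1\wedge\tau$. There are four sources of error.

\begin{enumerate}
\item \emph{Second differences in place of second derivatives.} All variances are at most $(nK)^\eps$. So this error is at most $CN(nK)^\eps\lambda^{-2}K(\eta')^{-4}$, which tends to $0$.

\item \emph{The variances of $G_1$ and $G_N$.} Before $\tau$, the product of $|G_i|^a$ with either the true variance or $D(|G_i|)$ is at most $K^{a+\eps}$. So the error over $[\sigma,2\sigma)$ is at most
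\[
CK^{a+\eps}\sigma\eta^{b-2}=CK^{7/8+\eps}\sigma^{1/16}.
\]

\item \emph{The change in the definition of $U$ at a merger.} By Lemma \ref{moves}(i), removing or restoring the terms $\eta'(i+\theta_i)$ costs at most $CK^aN(N\eta')^b$. There are at most $N\le n^{1/20}$ mergers, so the total is at most $CK^an^{-1/20}$.

Without these terms, a merger of two interior clusters has no effect. When an end cluster absorbs a cluster $G$, the configuration $x+\xi$ changes by a move of cost at most $|G|^a\eta^b$. When the two end clusters merge, there is one such move for each of them. Every cluster absorbed during $[\sigma,2\sigma)$ is a union of clusters present at time $\sigma$. By subadditivity and \eqref{sum}, the expected error over this period is at most
\[
CK^{1+\eps}\sigma^{-1/2}\eta^b=CK^{7/8+\eps}\sigma^{1/16}.
\]

\item \emph{The changes of $\eta$, and the difference between $U$ and $P_{1-s}F$ at the two ends of the time interval.} These contribute at most $CK^a\eta^b+o(1)$ for each period.
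\end{enumerate}
Summing over $\sigma$, and using $\eps\le1/12$, we obtain the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The increments $y_1(r)-y_1(0)$ are nonnegative and their means tend to $r$, so they are tight. Put
\[
\Phi_t=\E f\big(y_1(r_1)-y_1(0),\dots,y_1(r_k)-y_1(0)\big).
\]
By shift invariance, and because a single gap has mean $\rho/\lambda\to0$, we have $\E F(y_1)=(K-\ell)\Phi_t+o(1)$.

Take two sequences of times tending to infinity, possibly for two different laws of the spacings. Suppose that $\Phi_t$ converges along them to $\Phi$ and $\Phi'$. By \eqref{Fbound} and Lemma \ref{moves}(ii), the functions $P_{1-\delta}F$ are equicontinuous on bounded sets, uniformly in $\delta$. By Lemma \ref{apriori}(ii), the difference between the values of $\E P_{1-\delta}F(y_\delta)$ along the two sequences therefore tends to $0$, as first $t\to\infty$ and then $\delta\to0$. Proposition \ref{compare} gives
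\[
(K-\ell)\,|\Phi-\Phi'|\le CK^{23/24}.
\]
Letting $K\to\infty$, we conclude that $\Phi=\Phi'$.
\end{proof}

\section{Cluster sizes}

Theorem \ref{main} does not by itself describe the clusters, because very small gaps and very light clusters are invisible in the limit. In this section we show that neither matters. We still assume that $|\alpha|\le\eps_0$. Recall that $M_t=nm_1$ is the number of particles in the cluster of particle $0$ at time $t$. By shift invariance, $\E[1/M_t]$ is the mean number of clusters per particle.

\begin{proposition}\label{size}
As $t\to\infty$, $(t/\rho^2)^{-1/(2+\alpha)}M_t$ converges in law to a random variable $M$ with values in $(0,\infty)$. The law of $M$ depends only on $\alpha$.
\end{proposition}

\begin{proposition}\label{density}
We have $0<\E[1/M]<\infty$, and
\[
\E[1/M_t]\sim\E[1/M]\,(t/\rho^2)^{-1/(2+\alpha)}\qquad\text{as }t\to\infty .
\]
\end{proposition}

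\begin{proof}[Proof of Proposition \ref{size}]
For $r>0$ let $q_t(r)=\P(y_1(r)=y_1(0))$ and $q(r)=\P(Y(r)=0)$. Both are nonincreasing in $r$, and Theorem \ref{main} gives $\limsup_tq_t(r)\le q(r)$.

For the other direction, fix $\kappa\in(0,1)$, $\theta>0$ and $K>r+1$. We apply Lemma \ref{age} from time $1$, with $m=K$, together with Lemma \ref{apriori}(i). This gives
\[
\P\big(y_1(r)-y_1(0)<\theta,\ y_{1+\kappa}(r)\ne y_{1+\kappa}(0)\big)\le C_{K,r}\,\theta\kappa^{-1/2}+CK^{-2}.
\]
Let $t\to\infty$, then $\theta\to0$, and then $K\to\infty$. We find that
\[
\liminf_t\P\big(y_{1+\kappa}(r)=y_{1+\kappa}(0)\big)\ge q(r).
\]
If $r'<r(1+\kappa)^{-1/(2+\alpha)}$, then for large $t$ the probability on the left is at most $q_{(1+\kappa)t}(r')$. Hence $\liminf_tq_t(r')\ge q(r)$ for all $r'<r$. So $q_t\to q$ at every continuity point of $q$.

By shift invariance, given $M_t$, the place of particle $0$ within its cluster is uniform. Thus $q_t(r)=\E(1-\lfloor nr\rfloor/M_t)_+$. The variables $M_t/n$ are tight by Lemma \ref{apriori}(i), and every limit point $M$ satisfies
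\[
\E(1-r/M)_+=q(r)\qquad\text{for almost every }r>0 .
\]
The second distributional derivative of the left side is $r^{-1}\P(M\in dr)$, so this determines the law of $M$. Finally, Lemmas \ref{age} and \ref{apriori}(i) give $\limsup_t(1-q_t(r))\le C_Kr^{1-\eps/2}+CK^{-2}$ for $r\le1$ and $K>2$. So $q(0+)=1$, which means that $M>0$ almost surely.
\end{proof}

\begin{proof}[Proof of Proposition \ref{density}]
By Proposition \ref{size} it is enough to show that $1/m_1$ is uniformly integrable. By shift invariance, $\E[1/m_1;\,m_1\le\theta]$ is the expected number of clusters at time $1$ with mass at most $\theta$ and left end in $[0,1)$. We show that it tends to $0$ with $\theta$, uniformly in large $t$.

Suppose first that $\alpha>0$. The bracket of the gap at the left end of such a cluster has grown at rate at least $\theta^{-\alpha}$ throughout $[0,1]$. Summing \eqref{ruin} over the initial gaps, we see that the expected number is at most $C\theta^{\alpha/2}$.

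Now let $\alpha\le0$. Then $D$ is nondecreasing, so the proof of Lemma \ref{age} needs no upper bound on the masses. For an interval $B$ of length $v/2\le1$ it gives
\begin{equation}\label{nocap}
\P\big(Z_{1/2}(B)>0\mid y_0\big)\le Cv^{-\eps/2}Z_0(B).
\end{equation}
We need only consider $v\ge1/(2n)$, in which case $\E Z_0(B)\le Cv$.

The two ends of a cluster with mass in $(v,2v]$ are interior to two disjoint $(v/2)$-blocks $B$ and $B'$, at distance at most $2v$ from each other. There are at most $C/v$ such pairs to consider. Distinct gaps have nonpositive covariation, so $Z_s(B)Z_s(B')$ is a supermartingale. The initial spacings are independent, so its mean is at most $Cv^2$. We apply \eqref{nocap} from time $1/2$, then the Cauchy--Schwarz inequality, and then \eqref{nocap} from time $0$:
\begin{align*}
\P\big(Z_1(B)>0,\ Z_1(B')>0\big)&\le Cv^{-\eps/2}\,\E\big[Z_{1/2}(B)\wedge Z_{1/2}(B')\big]\\
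&\le Cv^{-\eps/2}\,\E\big[Z_{1/2}(B)Z_{1/2}(B')\big]^{1/2}\,\P\big(Z_{1/2}(B)>0\big)^{1/2}\\
&\le Cv^{3/2-\eps}.
\end{align*}
Summing over the pairs of blocks and over dyadic $v\le\theta$, we obtain the bound $C\theta^{1/2-\eps}$.
\end{proof}

\begin{remark}
Together the two propositions give dynamic scaling in the form used in the physics literature. Let $c_k(t)=\P(M_t=k)/k$ be the number of clusters of size $k$ per particle. Then the finite measures $n\sum_kc_k(t)\,\delta_{k/n}$ converge weakly to $r^{-1}\P(M\in dr)$.
\end{remark}

\end{document}
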